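# Entanglement Rényi entropy of disjoint intervals at large $c$ for $0<q<1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** At large central charge, the entanglement Rényi entropy (ERE) of two intervals is usually computed from one of two saddle points of a monodromy problem. For Rényi index $q<1$, the modified cosmic brane prescription allows the brane tension to be shared between competing surfaces. We solve this prescription in the AdS$_3$ vacuum, with full backreaction, for every $0<q<1$ and any number of intervals. The ERE is the maximum, over Weyl transformations of the time slice, of the Ryu–Takayanagi length minus a Liouville action, and we prove that the maximizer exists and is unique. For two intervals there is a window $x_c(q)<x<1-x_c(q)$ of cross ratios in which the ERE lies strictly below both usual saddle points. We give the monodromy condition and the weights in this window, show that it fills $0<x<1$ as $q\to0$, and find $x_c(1/2)=\frac12\big(1-\sqrt{2\sqrt3-3}\big)$. For equally spaced endpoints we obtain the ERE in closed form. As $q\to0$, the ERE equals the free fermion expression plus an explicit term of order $c\,q\log(1/q)$.

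## 1 Introduction

Conformal symmetry fixes the entanglement entropy (EE) of one interval in a two-dimensional conformal field theory (CFT). For two or more intervals the EE depends on the theory. In a holographic CFT it is given by the shortest of several Ryu–Takayanagi (RT) surfaces [1,2]. The competition between these surfaces is more delicate for the entanglement Rényi entropy (ERE),

$$S_A(q)=\frac{1}{1-q}\log \mathrm{tr}\,\rho_A^{\,q},$$

because the surfaces then backreact on the geometry.

Hartman and Faulkner reduced the large $c$ ERE to a monodromy problem, with one saddle point for each RT surface [3,4]. Tsujimura and Nambu studied the two-interval problem through the Heun equation [5]. They computed the two saddle points numerically for $q\sim1$ and proposed that these contribute with equal weights. They also found a WKB solution for $q\sim0$. They left open the weights at general $q$, the range $q<1/2$, and the relation between the two calculations.

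Dong, Kudler-Flam and Rath showed that the choice of a single saddle point can fail for $q<1$ [6]. Their modified cosmic brane prescription, derived by Penington and Rath [7], admits a phase in which two surfaces of equal area share the tension. It was evaluated in [6] for Gaussian area distributions, the PSSY model and high-energy eigenstates, and applied to the negativity in [8]. For two intervals in the vacuum, the area distribution was obtained in the Gaussian approximation in [9]. Agón, Casini and Martinez found the leading $1/q$ term of the ERE, and argued that their limiting geometry belongs to the shared phase [10,11]. To our knowledge, that phase has not been solved for intervals in the vacuum at finite $1-q$.

In this paper we solve it for all $0<q<1$ and any number $N$ of intervals, taking $c\to\infty$ at fixed $q$. The main result is the variational formula (3.8), together with the existence and uniqueness of its maximizer. From it we derive the expansion (4.4) for $q\sim0$, the phase diagram (4.5) for two intervals, and the closed form (4.13). The physical input is the holographic prescription stated in section 2. No further approximation is made.

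Section 2 states the prescription and constructs the brane geometries. Section 3 proves the variational formula. Section 4 evaluates the ERE, and section 5 concludes.

## 2 ERE and cosmic branes

Let $A=[z_1,z_2]\cup\dots\cup[z_{2N-1},z_{2N}]$ with $N\ge2$. We set the AdS radius to one, so that $c=3/2G$, and write

$$\theta=1/q>1,\qquad T=\pi(\theta-1).$$

A candidate RT surface is a non-crossing pairing $\sigma$ of the endpoints. Each pair $e$ is joined by a geodesic of length $\ell_e$, and $\ell_\sigma=\sum_{e\in\sigma}\ell_e$.

Assign weights $t_e\ge0$ to a set of geodesics that do not cross. On each of them place a brane with cone angle $2\pi+2t_e$. As usual, we take the dominant geometry to be symmetric under time reflection, with the branes on a time slice of disc topology. Write its action relative to the vacuum as $-\frac{c}{6\pi}\Lambda(t)$, and its geodesic lengths as $\ell_e(t)$. The first law for cosmic branes [12,13] gives

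$$\Lambda(t)=\int_0^1 t\cdot\ell(st)\,ds,\qquad t\cdot\ell=\sum_e t_e\ell_e. \tag{2.1}$$

In the vacuum, the lengths take the values $\ell$ with probability $\exp[-\frac{c}{6\pi}\mathcal I(\ell)]$, where $\mathcal I$ is the fixed-area action [14,15]. The brane action is its Legendre transform,

$$\Lambda(t)=\max_\ell\,[\,t\cdot\ell-\mathcal I(\ell)\,], \tag{2.2}$$

and the maximum is attained at $\ell(t)$. The prescription of [6,7] reads

$$S_A(q)=\frac c6\max_\ell\Big[\min_\sigma\ell_\sigma-\frac{\mathcal I(\ell)}{T}\Big]. \tag{2.3}$$

The derivation in [7] treats two candidate surfaces, which is the case $N=2$. For $N\ge3$ we assume that (2.3) holds with the minimum taken over all pairings, as anticipated in [6]. Some of these pairings cross one another, but our solution will never place tension on crossing geodesics.

Let $\mathcal K$ be the set of weights of the form $t=T\sum_\sigma p_\sigma\mathbf 1_\sigma$ whose support has no crossings. Here $p_\sigma\ge0$, $\sum_\sigma p_\sigma=1$, and $\mathbf 1_\sigma$ gives weight one to each pair of $\sigma$. The usual saddle points are $t=T\mathbf 1_\sigma$. We call $t\in\mathcal K$ *balanced* if

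$$t\cdot\ell(t)=T\min_\sigma\ell_\sigma(t),$$

that is, if all the tension sits on surfaces that are minimal in the backreacted geometry. Since $T\min_\sigma\ell_\sigma\le t\cdot\ell$ for every $\ell$, Eqs. (2.2) and (2.3) give $S_A(q)\le c\Lambda(t)/6T$ for all $t\in\mathcal K$. Evaluating (2.3) at $\ell(t)$ then shows that

$$S_A(q)=\frac c6\,\frac{\Lambda(t)}{T}\qquad\text{if $t$ is balanced.} \tag{2.4}$$

Next we construct the geometries. The time slice is a hyperbolic plane $\mathbb H^2$ with $2N$ ideal points $Y=(w_1,\dots,w_{2N})$. Take the half of $\mathbb H^3$ bounded by this plane. Cut it along the half-plane orthogonal to $\mathbb H^2$ over each geodesic $e$, and insert a wedge of angle $t_e$. Doubling across the slice gives the required cone angles.

The conformal boundary of one half is $\mathbb H^2$ with a flat strip of width $t_e$ inserted along each $e$. This operation is Thurston's grafting [16]. The points $Y$ must be chosen so that the grafted surface is conformally the upper half-plane $U$, with marked points $z_i$. Its metric can then be written as

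$$g_t=e^{2u_t}g_0,\qquad g_0=\frac{|dz|^2}{(\mathrm{Im}\,z)^2}.$$

The function $u_t$ is $C^1$ and piecewise smooth, and it vanishes on the real axis. The curvature is $-1$ off the strips and $0$ on them, so

$$\Delta_0u_t=\chi\,e^{2u_t}-1, \tag{2.5}$$

where $\chi=1$ off the strips and $\chi=0$ on them.

The developing map $w(z)$ sends $U$ to a polygon bounded by circular arcs. Its angles are $\pi\theta_i$, where $\theta_i=1+\pi^{-1}\sum_{e\ni i}t_e$. Hence $w$ is a ratio of two solutions of a real Fuchsian equation with exponent difference $\theta_i$ at $z_i$ [17]. For $t\in\mathcal K$ every $\theta_i$ equals $\theta$. For the endpoints $(0,x,1,\infty)$ the equation is the one studied in [5]:

$$\Psi''+\frac{q^2-1}{4q^2}\Big[\frac1{z^2}+\frac1{(z-x)^2}+\frac1{(z-1)^2}+\frac2z-\frac2{z-1}+\frac{2a(q,x)}{z(z-x)(z-1)}\Big]\Psi=0. \tag{2.6}$$

We also need $u_t$ near an endpoint. Write $z-z_i=re^{i\alpha}$ and send $w(z_i)$ to infinity. Then $w'\propto\Psi^{-2}$, where $\Psi$ is the Frobenius solution with the larger exponent. It follows that $w\propto(z-z_i)^{-\theta_i}[1+O(r^{1/2})]$. This estimate may be differentiated, and it is uniform on compact sets of parameters. The geodesics ending at this vertex are asymptotic to one another, so their strips merge as $r\to0$:

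$$e^{u_t}=\frac{\theta_i\sin\alpha}{s_{\theta_i}(\theta_i\alpha)}+O(r^{1/2}),\qquad r\,\partial_ru_t=O(r^{1/2}). \tag{2.7}$$

Here $s_\theta(\beta)$ equals $\sin\beta$ for $\beta\le\pi/2$, equals $1$ for $\pi/2\le\beta\le\pi\theta-\pi/2$, and equals $\sin(\pi\theta-\beta)$ for larger $\beta$.

Let $U_\epsilon$ be $U$ with the half-discs $|z-z_i|<\epsilon$ removed. Collapsing the strips is a distance non-increasing map onto $\mathbb H^2$. It sends the cutoff at $z_i$ to a semicircle of radius $\kappa_i\epsilon^{\theta_i}$ about $w_i$, for some constant $\kappa_i>0$ and with relative error $O(\epsilon^{1/2})$. Therefore, for $e=(ij)$,

$$\ell_e=\log\frac{|w_i-w_j|^2}{\kappa_i\kappa_j\,\epsilon^{\theta_i+\theta_j}}. \tag{2.8}$$

For one interval, $w=[(z-z_1)/(z-z_2)]^\theta$, and (2.1) gives $S_A(q)=\frac c6(1+\theta)\log[(z_2-z_1)/\epsilon]$, as it should. A different cutoff convention adds a function of $q$ per endpoint, which cancels in the mutual information. From now on we omit terms that vanish as $\epsilon\to0$.

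## 3 ERE with tension on multiple surfaces

In this section we show that there is exactly one balanced weight system, and we express the ERE as a maximum over metrics on $U$.

Let $u$ be a bounded function on $U$ that is Lipschitz on each $U_\epsilon$ and vanishes on the real axis. Let $L_e[u]$ be the least length, in the metric $e^{2u}g_0$, of a curve in $U_\epsilon$ joining the two cutoff semicircles of the pair $e$. Define

$$E[u]=\int_{U_\epsilon}\big(|\nabla u|^2+e^{2u}-1-2u\big)\,dA_0,\qquad J_t[u]=\sum_et_eL_e[u]-\frac12E[u]. \tag{3.1}$$

The functional $E$ is the Liouville action relative to $g_0$. Because the collapsing map does not increase lengths, and because the lines along a strip have length $\ell_e$,

$$L_e[u_t]\ge\ell_e(t),\quad\text{with equality if }t_e>0. \tag{3.2}$$

In particular, $\sum_et_eL_e[u_t]$ is the total area of the strips.

First, we show that a grafted metric is the global maximum of $J_t$. Put $u=u_t+v$. Each line along the strip of $e$ competes in the definition of $L_e[u]$. Averaging over these lines, as in the length–area argument for minimal area metrics [18], gives

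$$\sum_et_eL_e[u]\le\int_{\rm strips}e^v\,dA_t .$$

For the action, we integrate by parts and use (2.5):

$$E[u]-E[u_t]=\int|\nabla v|^2dA_0+\int\big(e^{2v}-1-2\chi v\big)\,dA_t .$$

There is no boundary term on the real axis, where $v=0$. The term on the cutoff semicircles is $O(\epsilon^{1/2})$ by (2.7). Combining the two relations with $e^v-1-\frac12(e^{2v}-1)=-\frac12(e^v-1)^2$, we obtain

$$J_t[u]\le J_t[u_t]-\frac12D_t[v], \tag{3.3}$$

$$D_t[v]=\int|\nabla v|^2dA_0+\int_{\chi=1}\big(e^{2v}-1-2v\big)\,dA_t+\int_{\chi=0}(e^v-1)^2dA_t .$$

Every term of $D_t$ is non-negative, and $D_t[v]>0$ unless $v=0$.

Second, we show that for each $t$ and each set of endpoints there is exactly one brane geometry. For closed surfaces the corresponding statement is the theorem of Scannell and Wolf [19]. Here it follows from (3.3).

Consider the map that sends $Y$ to the marked points of the grafted surface, both taken modulo $PSL(2,\mathbb R)$. It is a map between open cells of dimension $2N-3$. It is continuous, also in $t$, because the Riemann map of a circular polygon depends continuously on its sides and angles. It is injective, since two solutions with the same endpoints would both maximize $J_t$, and so have the same metric by (3.3).

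The map is also proper. Suppose that $Y$ degenerates. After a Möbius transformation, a half-annulus $1<|w|<e^M$ with $M\to\infty$ then has at least two of the $w_i$ on each side. Let $h=M^{-1}\log|w|$ on the half-annulus, continued by the constants $0$ and $1$. Extend $h$ to the strips so that it is constant across their width. Along any geodesic, $\log|w|$ is monotone and changes at a rate of at most one. The Dirichlet energy of $h$ on the grafted surface is therefore at most $(\pi+\sum_et_e)/M$. This tends to zero, so the $z_i$ degenerate too.

By invariance of domain, the map is a homeomorphism. The estimate is locally uniform in $t$, so $Y$ and the lengths $\ell_e(t)$ depend continuously on $t$.

Third, we identify the maximum of $J_t$ with the brane action. Put $\tilde\Lambda(t)=J_t[u_t]$. Apply (3.3) to the weights $t'$ with the trial function $u_t$, and use (3.2):

$$\tilde\Lambda(t')\ge\tilde\Lambda(t)+(t'-t)\cdot\ell(t)+\frac12D_{t'}[u_t-u_{t'}]. \tag{3.4}$$

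This holds even if the supports of $t$ and $t'$ cross each other. Exchanging $t$ and $t'$ gives

$$0\le\tilde\Lambda(t')-\tilde\Lambda(t)-(t'-t)\cdot\ell(t)\le(t'-t)\cdot[\ell(t')-\ell(t)], \tag{3.5}$$

with errors $O(\epsilon^{1/2})$. Divide the segment from $0$ to $t$ into about $\epsilon^{-1/4}$ equal steps and sum (3.5). The errors add up to $O(\epsilon^{1/4})$. The right-hand sides telescope to $O(\epsilon^{1/4}\log\epsilon)$. Since $\tilde\Lambda(0)=0$, comparison with (2.1) gives

$$\Lambda(t)=\tilde\Lambda(t)=\max_uJ_t[u]. \tag{3.6}$$

On $\mathcal K$ the divergent part of $\Lambda$ is the constant $N\pi(\theta^2-1)\log(1/\epsilon)$. By (3.5), the derivative of $\Lambda$ along any segment in $\mathcal K$ is given by $\ell(t)$.

Fourth, we show that a balanced weight system exists. The set $\mathcal K$ is a finite union of compact polytopes, so $\Lambda$ has a minimizer $t$ on it. Put $\lambda=t\cdot\ell(t)/T$. If a pairing $\sigma$ does not cross the support of $t$, the segment from $t$ to $T\mathbf 1_\sigma$ lies in $\mathcal K$. Minimality then gives $\ell_\sigma\ge\lambda$. In particular, every pairing $\tau$ with $p_\tau>0$ has $\ell_\tau=\lambda$.

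Suppose that some pairing is shorter than $\lambda$. Among such pairings, choose $\sigma$ with the fewest crossings with the support of $t$. It must cross some $\tau$ with $p_\tau>0$. We uncross the two as in the holographic proof of strong subadditivity [20].

Let $W_\sigma,W_\tau\subset\mathbb H^2$ be the regions between $A$ and the two surfaces. The boundaries of $W_\sigma\cap W_\tau$ and $W_\sigma\cup W_\tau$ have total length $\ell_\sigma+\ell_\tau<2\lambda$. Discard closed loops and straighten the remaining arcs. This produces two pairings, one of which is shorter than $\lambda$. Before straightening, its arcs can be pushed off $\tau$, and they cross the other geodesics of the support only where $\sigma$ did. It therefore has fewer crossings than $\sigma$, which is a contradiction. Hence $t$ is balanced.

Finally, let $t^*$ be any balanced weight system. For every $t'\in\mathcal K$ we have $(t'-t^*)\cdot\ell(t^*)\ge0$, so (3.4) gives $\Lambda(t')\ge\Lambda(t^*)+\frac12D_{t'}[u_{t^*}-u_{t'}]$. The metric determines its strips and their widths. Thus

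$$\Lambda(t')>\Lambda(t^*)\qquad\text{for all }t'\in\mathcal K,\ t'\ne t^*, \tag{3.7}$$

and $t^*$ is unique.

Define the RT length in the metric $e^{2u}g_0$ by $L_A[u]=\min_\sigma\sum_{e\in\sigma}L_e[u]$. Then $TL_A[u]-\frac12E[u]\le J_{t^*}[u]\le\Lambda(t^*)$. By (3.2), both inequalities are equalities at $u=u_{t^*}$. With (2.4), we arrive at

$$\boxed{\;S_A(q)=\frac c6\min_{t\in\mathcal K}\frac{\Lambda(t)}{T}=\frac c6\max_u\Big\{L_A[u]-\frac{q}{2\pi(1-q)}E[u]\Big\}\;} \tag{3.8}$$

for all $0<q<1$. By (3.3), the only maximizer is the grafted metric $u_{t^*}$.

Two consequences are immediate. By (3.7), a usual saddle point gives the ERE exactly when its surface is minimal in its own backreacted geometry. Otherwise it strictly overestimates the ERE. Moreover, the trial values $u=0$ and $t=T\mathbf 1_\sigma$ give

$$\min_\sigma\ell_\sigma(0)\le\frac6cS_A(q)\le\min_\sigma\frac{\Lambda(T\mathbf 1_\sigma)}{T}.$$

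The two bounds coincide as $q\to1$, so the EE is given by the RT formula.

## 4 Determination of the ERE

First, we consider $q\sim0$ for arbitrary $N$. Define

$$F(z)=\log\prod_{k=1}^N\frac{z-z_{2k}}{z-z_{2k-1}},\qquad \mathcal F=N\log\frac1\epsilon-\sum_{i<j}(-1)^{i+j}\log|z_i-z_j| . \tag{4.1}$$

The harmonic function $\mathrm{Im}\,F$ equals $\pi$ on $A$ and $0$ on the rest of the real axis. By the Hopf lemma, $dF$ has no zeros on the boundary, so it has $N-1$ zeros in $U$, counted with multiplicity. Let $\zeta_k$ be the distinct zeros and $n_k\ge2$ the local degrees of $F$ there. The sum of $\mathrm{Re}\,F$ over the odd cutoffs, minus its sum over the even cutoffs, is $2\mathcal F$.

We pull back the one-interval metric by $F$:

$$g_*=\frac{\theta^2|dF|^2}{s_\theta(\theta\,\mathrm{Im}F)^2}.$$

This metric is flat on the band $\pi/2<\theta\,\mathrm{Im}F<\pi\theta-\pi/2$ and hyperbolic elsewhere, and it obeys (2.7). The band has width $T$. Its regular level sets are non-crossing pairings of length $2\theta\mathcal F$, so its area is $2T\theta\mathcal F$.

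The metric $g_*$ has conical points at the $\zeta_k$, which we smooth as follows. For large $\theta$, introduce a coordinate $\xi$ near $\zeta_k$ by $\xi^{n_k}=\theta[F(z)-F(\zeta_k)]$. The discs $|\xi|<1$ are disjoint and lie in the band. On each of them, replace $g_*$ by $e^{2\psi_k(|\xi|)}|d\xi|^2$. Here $\psi_k$ is a fixed smooth subharmonic function with $\psi_k\ge\log(n_k|\xi|^{n_k-1})$, and with equality near $|\xi|=1$. Call the result $\hat g=e^{2\hat u}g_0$ and its curvature $\hat K$, and put

$$\hat\Lambda(\theta)=2T\theta\mathcal F-\frac12E[\hat u].$$

Since $\hat g\ge\theta^2|dF|^2$, and every pair joins an odd endpoint to an even one, $L_A[\hat u]\ge2\theta\mathcal F$. Equation (3.8) then gives $\Lambda(t^*)\ge\hat\Lambda$.

For the opposite bound, let $m=|\nabla(\theta\,\mathrm{Im}F)|_{\hat g}$ on the band and $m=0$ elsewhere. For $u=\hat u+v$, averaging over level sets gives $TL_A[u]\le\int me^v\,d\hat A$. Integrating by parts as before,

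$$TL_A[u]-\frac12E[u]\le\int m\,d\hat A-\frac12E[\hat u]+\int\Big[m(e^v-1)-\frac12(e^{2v}-1)-\hat Kv\Big]d\hat A .$$

Outside the discs, $(m,\hat K)$ is $(1,0)$ or $(0,-1)$, and the last integrand is non-positive. Inside them, $0\le m\le1$ and $\hat K$ is bounded and non-positive, so the integrand is bounded above uniformly in $v$ and $\theta$. The areas of the discs do not depend on $\theta$, and $\int m\,d\hat A=2T\theta\mathcal F+O(1)$. Hence

$$\Lambda(t^*)=\hat\Lambda(\theta)+O(1), \tag{4.2}$$

uniformly in large $\theta$ and small $\epsilon$.

It remains to compute $\hat\Lambda$. One more integration by parts gives

$$\frac12\partial_\theta E[\hat u]=\int(1+\hat K)\,\partial_\theta\hat u\;d\hat A ,$$

and the integrand vanishes off the band. On the band, $g_*$ scales as $\theta^2$, and the smoothing changes the area by a constant. Thus $\int_{\rm band}\partial_\theta\hat u\,d\hat A=2T\mathcal F$.

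In the $k$th disc, put $\mu=|\xi|\psi_k'$, which runs from $0$ to $n_k-1$. There $\partial_\theta\hat u=(1+\mu)/(n_k\theta)$, and the angular integral of $\hat K\,d\hat A$ is $-2\pi\,d\mu$. The curvature term from this disc is therefore $-\pi(n_k-1/n_k)/\theta$. Collecting the terms,

$$\partial_\theta\hat\Lambda=2\pi\theta\mathcal F+\frac\pi\theta\sum_k\Big(n_k-\frac1{n_k}\Big). \tag{4.3}$$

We integrate (4.3) and use (4.2). The integration constant stays bounded as $\epsilon\to0$, because $\Lambda(t^*)$ and $\pi(\theta^2-1)\mathcal F$ have the same divergence. The result is

$$S_A(q)=\frac c6\Big(1+\frac1q\Big)\mathcal F+\frac c6\,q\log\frac1q\;\sum_k\Big(n_k-\frac1{n_k}\Big)+O(cq). \tag{4.4}$$

The first term is the free fermion expression [21]. Its $1/q$ part confirms the limit proposed in [10,11]. For two intervals, $\mathcal F=\log[x(1-x)/\epsilon^2]$, so this part is also the WKB result of [5]. Equation (4.4) shows in addition that the $q^0$ term takes the free fermion value, and it gives the first deviation. For two intervals the deviation is $\frac c4\,q\log(1/q)$.

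Second, we determine the phases of two intervals for general $q$. The pairings are $\sigma_1=\{12,34\}$ and $\sigma_2=\{23,41\}$, with weights $t_1=p_1T$ and $t_2=p_2T$. Let $y$ be the cross ratio of the $w_i$, defined in the same way as $x$. By (2.8),

$$\ell_{\sigma_1}-\ell_{\sigma_2}=2\log\frac{y}{1-y}.$$

The balanced pairs $(t,y)$ therefore form a line made of three segments: $p_1=1$ with $y\le\frac12$, then $y=\frac12$ with $0\le p_1\le1$, and then $p_1=0$ with $y\ge\frac12$. By section 3, this line maps continuously and bijectively onto $0<x<1$. The map is thus monotone, and $x\to0$ as $y\to0$. By symmetry, $p_1=p_2$ maps to $x=\frac12$. It follows that there is a number $0<x_c(q)<\frac12$ such that

$$\begin{aligned}
&p_1=1&&\text{for }x\le x_c,\\
&p_1\text{ decreases strictly from $1$ to $0$}&&\text{for }x_c\le x\le1-x_c,\\
&p_1=0&&\text{for }x\ge1-x_c .
\end{aligned} \tag{4.5}$$

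In the outer ranges, the ERE is that of [3,4]. Inside the window it is strictly smaller than both of those values, by (3.7). The weights are equal only at $x=\frac12$.

We next translate this into a condition on (2.6). Let $M_{0x}$ and $M_{1x}$ be the monodromies of $\Psi$ around $[0,x]$ and $[x,1]$. The matrix $M_{0x}$ is the product of the reflections in the two circles that contain the images of $(-\infty,0)$ and $(x,1)$. In $\mathbb R^{3,1}$ these circles have unit normals $\cos t_2\,\nu+\sin t_2\,\nu_e$, with $e=41$ and $e=23$. Here $\nu$ is normal to the slice, and $\nu_e$ is the outward normal to $e$ within the slice.

The distance $d$ between the two geodesics satisfies $\nu_{41}\cdot\nu_{23}=-\cosh d=-(1+y)/(1-y)$. Up to sign, half the trace of a product of two reflections is the inner product of their normals. Hence

$$\frac12\mathrm{tr}\,M_{0x}=1-\frac{2\sin^2t_2}{1-y},\qquad\frac12\mathrm{tr}\,M_{1x}=1-\frac{2\sin^2t_1}{y}. \tag{4.6}$$

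To fix the signs, note that each strip can be produced by stretching the angular coordinate in the half-plane beyond its geodesic by the factor $1+2t_e/\pi$. The four half-planes are disjoint, and the Beltrami coefficient is analytic in the weights. By the Ahlfors–Bers theorem [22], $x$ and $a$ are analytic in $(t_1,t_2)$ at fixed $y$. The signs in (4.6) are then fixed by the trivial monodromy at $t=0$.

For $t_2=0$ the two circles coincide, and we recover the condition $M_{0x}=I$ of [3,4,5]. In the window, $y=\frac12$, and this condition is replaced by

$$\mathrm{tr}\,M_{0x}=4\cos(2p_2T)-2,\qquad\mathrm{tr}\,M_{1x}=4\cos(2p_1T)-2,\qquad p_1+p_2=1. \tag{4.7}$$

These are two equations for $a$ and $p_1$. The relevant solution is the branch of grafted polygons constructed above, which passes through $a=0$, $p_1=\frac12$ at $x=\frac12$. The conformal Ward identity [3,4] then gives

$$\partial_xS_A(q)=\frac c6\Big(1+\frac1q\Big)\frac{a(q,x)}{x(1-x)}. \tag{4.8}$$

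No term from $\partial_xp_1$ appears, because $\Lambda$ is stationary in $p_1$ inside the window. Since $a$ is continuous along (4.5), the ERE has a continuous first derivative. The kink at $x=\frac12$ is thus replaced by two continuous transitions for every $q<1$.

Third, we locate $x_c$. For $q\sim1$, place the $w_i$ at $(\infty,0,1,2)$, so that $y=\frac12$, and graft only the geodesic $12$, with weight $t$. The uniformizing map is then a power, and $x=1-2^{-\pi/(\pi+t)}$. By analyticity, the four strips contribute additively at first order:

$$x=\frac12-\frac{\log2}{\pi}(t_1-t_2)+O(T^2).$$

Therefore

$$x_c=\frac12-(1-q)\log2+O\big((1-q)^2\big),\qquad p_1-p_2=\frac{\frac12-x}{(1-q)\log2}+O(1-q), \tag{4.9}$$

where the second formula holds inside the window.

At $q=\frac12$, the edges of the window have $(t_1,t_2)=(\pi,0)$ or $(0,\pi)$. All four sides of the polygon then lie on the real line. By reflection, $w$ is a real rational function with simple critical points at $0,x,1,\infty$ and no others, so it has degree three. Normalizing it to fix $0$, $1$ and $\infty$, we have

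$$w=\frac{z^2(z-s)}{(3-2s)z-(2-s)},\qquad x=\frac{s(2-s)}{3-2s},\qquad y=w(x)=\frac{s^3(2-s)}{(3-2s)^3},$$

with $s$ real. The condition $y=\frac12$ becomes $2v^2+18v+27=0$ for $v=s(s-3)$. Only one root obeys $v\ge-\frac94$, and it gives $(3-2s)^2=6\sqrt3-9$. The two resulting values of $x$ must be $x_c$ and $1-x_c$. Thus

$$x_c\big(\tfrac12\big)=\frac12\Big(1-\sqrt{2\sqrt3-3}\Big)\approx0.159 . \tag{4.10}$$

At $q=\frac12$ the window already covers about two thirds of the range of $x$.

For general $q$, take $t_1=T$ and $t_2=0$, and place the $w_i$ at $(\infty,0,2^{-1/2},2^{1/2})$. Grafting the geodesic $12$ gives the band $0<\mathrm{Im}\log w<\pi\theta$, whose upper edge is the interval $[0,x_c]$. The geodesic $34$, with everything beyond it, is attached inside $|\log w|<1$. So the half-annulus $1<|\log w|<\pi\theta$ separates the two intervals, and their extremal distance is at least $\pi^{-1}\log(\pi\theta)$.

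This extremal distance equals $\mathbf K(1-x_c)/\mathbf K(x_c)$, where $\mathbf K$ is the complete elliptic integral as a function of the parameter. The nome satisfies $e^{-\pi\mathbf K(1-x)/\mathbf K(x)}\ge x/16$. We conclude that

$$x_c(q)\le\frac{16\,q}{\pi}. \tag{4.11}$$

Every cross ratio therefore lies in the window once $q$ is small enough. The WKB solution of [5] is the limit of this phase, and (4.5) connects it to the two saddle points found there for $q\sim1$.

Finally, we solve the case of $n=2N$ equally spaced endpoints on the unit circle, for all $q$. Take $Y$ to be a regular ideal polygon and give each side the weight $T/2$. The grafted surface has rotational symmetry, so its marked points are equally spaced. By (2.8), the two nearest-neighbor pairings are minimal. This weight system is balanced, and hence it is $t^*$.

The developing map is the Schwarz map of a regular circular polygon with angles $\pi\theta$ [17]. With $b=(1+\theta)/2$, it is

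$$w=z\,\frac{f_+(z^n)}{f_-(z^n)},\qquad f_\pm(\zeta)={}_2F_1\Big(1-b\pm\frac1n,\,1-b;\,1\pm\frac1n;\,\zeta\Big).$$

The Wronskian and Gauss's summation formula give

$$w'=\frac{(1-z^n)^{\theta-1}}{f_-(z^n)^2},\qquad f_\pm(1)=\frac{\Gamma(1\pm\frac1n)\,\Gamma(\theta)}{\Gamma(b)\,\Gamma(b\pm\frac1n)}.$$

Thus the vertices lie at radius $f_+(1)/f_-(1)$, and $\kappa_i=n^{\theta-1}/[\theta f_-(1)^2]$. We insert these in (2.8) and use the reflection and duplication formulas for $\Gamma$. Each side then has length

$$\ell=2\theta\log\frac{2}{N\epsilon}+2\log G_N(\theta),\qquad G_N(\theta)=\frac{\Gamma(\frac\theta2)\,\Gamma(\frac\theta2+1)}{\Gamma(\frac{\theta+1}2-\frac1{2N})\,\Gamma(\frac{\theta+1}2+\frac1{2N})}. \tag{4.12}$$

The same solution applies along the whole segment in (2.1), on which $d\Lambda=\pi N\ell\,d\theta$. Hence

$$S_A(q)=\frac{cN}{6}\left[\Big(1+\frac1q\Big)\log\frac2{N\epsilon}+\frac{2q}{1-q}\int_1^{1/q}\log G_N(\theta)\,d\theta\right]. \tag{4.13}$$

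For $N=2$, this gives the Rényi mutual information at $x=\frac12$:

$$I_q\big(\tfrac12\big)=\frac c6\left[\Big(1+\frac1q\Big)\log2-\frac{4q}{1-q}\int_1^{1/q}\log G_2(\theta)\,d\theta\right].$$

Equation (4.13) can be checked at both ends of the range of $q$. Since $G_N(1)=N\sin(\pi/2N)$, it reduces to the RT formula as $q\to1$. For large $\theta$, $\log G_N\simeq(1-N^{-2})/2\theta$, so the second term behaves as $\frac c6(N-1/N)\,q\log(1/q)$. This agrees with (4.4), because here $\mathcal F=N\log(2/N\epsilon)$ and $F$ has a single critical point, of local degree $N$.

## 5 Conclusion

We have solved the modified cosmic brane prescription for intervals in the AdS$_3$ vacuum at all $0<q<1$. The ERE is given by the variational formula (3.8), whose unique maximizer is a grafted metric. For two intervals, the weights of the two surfaces are fixed by the requirement that their backreacted lengths be equal, which gives the monodromy condition (4.7). Both surfaces contribute in a window of cross ratios. This window closes at $x=\frac12$ as $q\to1$, where the RT formula is recovered, and it fills the whole range as $q\to0$. The results rest on the holographic prescription of section 2. For three or more intervals they also rest on its assumed extension to more than two candidate surfaces.

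It would be valuable to derive that extension from the gravitational path integral, and to obtain (4.7) directly in the CFT. The proof of (3.3) uses only the local structure of the grafted metric, so the method may also apply at finite temperature and to multi-boundary wormholes. Another open problem is the smoothing of the two transitions at finite $c$.
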